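\documentclass[fleqn,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{\textbf{Farsighted Stability in Majority Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the existence of farsighted stable sets in majority games. When a winning coalition divides a budget, we show that every proper weighted majority game has a farsighted stable set, whatever the weights and the quota. This answers the existence question of Ray and Vohra (2015) for weighted voting. The construction is explicit and extends to complete simple games, multicameral systems and matroid games. When a majority instead chooses a point in the plane and preferences are Euclidean, existence fails. For every large enough number of voters, there is an open set of profiles that have neither a farsighted stable set nor a von Neumann--Morgenstern stable set.
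\end{abstract}

\section{Introduction}\label{S1}

Von Neumann and Morgenstern (1944) model a voting body as a game in which some coalitions are winning, and they solve it by means of stable sets. No outcome of a stable set dominates another, and every remaining outcome is dominated from within the set. Harsanyi (1974) objects that a deviating coalition should care about where its deviation ends. Ray and Vohra (2015) add that it should not be able to dictate the payoffs of outsiders. Their farsighted stable set meets both requirements.\footnote{See also Chwe (1994), Dutta and Vohra (2017) and Ray and Vohra (2019). B\'eal, Durieu and Solal (2008) prove existence without the second requirement, and Dutta and Vartiainen (2020) prove it for a different concept with history-dependent expectations.}

For myopic players, existence in a simple game is immediate: the divisions of the budget within one minimal winning coalition form a stable set.\footnote{See Shapley (1962). Lucas (1968) shows that general games with transferable utility may have no stable set.} This solution does not survive farsightedness, since any member can bring the coalition down and rebuild it on better terms. Ray and Vohra (2015) obtain farsighted stable sets for oligarchic games and for games with a non-elitist veto coalition, that is, a minimal veto coalition that keeps its veto when any member is replaced by any outsider. They leave general existence open. Their conditions can fail in small weighted majority games, because a light player need not be able to replace a heavy one.

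Does every weighted majority game have a farsighted stable set? We show that it does. Players are considered from the heaviest to the lightest. A player who does not yet complete a winning coalition receives a small fixed share of the remaining budget. A player who completes one may receive any share, and is then set aside. The resulting divisions form a farsighted stable set. The main step is to show that a fixed share cannot be undercut. Everyone can be given zero influence over the best-paid lighter player: once that player is left out, enough money is freed to attract a blocking group among the others, and the underpaid player is heavy enough to take her place in it.

The argument only uses the fact that players are ordered by their influence, so it covers all complete simple games. It also covers compound games, such as multicameral legislatures, games with a dominant player, such as a president, and matroid games. We do not settle existence for arbitrary simple games.

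We then turn to the other standard model of majority rule, in which voters with Euclidean preferences choose a policy and transfers are ruled out. There, farsighted stable sets coincide with von Neumann--Morgenstern stable sets. The core is typically empty (Plott, 1967), and the difficulty of finding stable sets is one of the reasons why McKelvey, Ordeshook and Winer (1978) propose their competitive solution. We are not aware of an earlier proof that excludes all stable sets, finite or infinite, in a Euclidean majority game. We give such a proof for an open set of profiles in the plane.

Section \ref{S2} presents simple games, and Section \ref{S3} describes the algorithm. Section \ref{S4} defines farsighted stable sets and proves existence for weighted majority games. Section \ref{S5} contains three extensions. Section \ref{S6} deals with spatial voting, and Section \ref{S7} concludes.

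\section{Simple games}\label{S2}

A simple game is a pair $(N,\W)$ where
\begin{itemize}
\item[(\textbf{i})] $N=\{1,\ldots,n\}$ is the set of players,
\item[(\textbf{ii})] $\W$ is the family of winning coalitions, with $N\in\W$ and $\emptyset\notin\W$,
\item[(\textbf{iii})] every superset of a winning coalition is winning.
\end{itemize}
The other coalitions are losing. A veto coalition is one whose complement is losing. The game is proper if any two winning coalitions intersect.

The weighted majority game $[q;w_1,\ldots,w_n]$ has non-negative weights, and $S$ wins if $\sum_{i\in S}w_i\geq q$. Following Isbell (1958), player $k$ is at least as desirable as player $j$ if $S\cup\{j\}\in\W$ implies $S\cup\{k\}\in\W$ for all $S\subseteq N\setminus\{j,k\}$. A game is complete if its players can be numbered so that each is at least as desirable as all later ones. Every weighted majority game is complete.

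For $u\in\R^N_+$ we write $u(S)=\sum_{i\in S}u_i$. Let $\Delta(S)$ be the set of $u\in\R^N_+$ with $u(S)=u(N)=1$.

Whenever we speak of states and moves, the game is proper and no single player is winning.\footnote{A winning player in a proper game is a dictator, and that case is trivial. The auxiliary games in our proofs need not satisfy either restriction.} A state $\sigma$ consists of a partition $\pi(\sigma)$ of $N$ and a payoff vector $u(\sigma)$. If the partition has a winning block, we denote it by $W(\sigma)$, and $u(\sigma)\in\Delta(W(\sigma))$. Otherwise $\sigma$ is a zero state, with $u(\sigma)=0$ and $W(\sigma)=\emptyset$.

\section{The sequential sharing algorithm}\label{S3}

Let $(N,\W)$ be complete, with players numbered by decreasing desirability, and fix $a\in(0,1/n)$. The algorithm keeps track of a coalition $K_k$ and of a remaining budget $r_k$.

\begin{itemize}
\item[Start.] Set $K_1=\emptyset$ and $r_1=1$.
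\item[Step $k$.] There are three cases.
\begin{itemize}
\item[(A)] If $K_k\cup\{k\}$ is losing, set $x_k=ar_k$ and $K_{k+1}=K_k\cup\{k\}$.
\item[(B)] If both $K_k\cup\{k\}$ and $K_k\cup\{k+1,\ldots,n\}$ are winning, choose any $x_k\in[0,r_k]$ and set $K_{k+1}=K_k$.
\item[(C)] If $K_k\cup\{k\}$ is winning and $K_k\cup\{k+1,\ldots,n\}$ is losing, set $x_k=r_k$, give zero to all later players, and stop.
\end{itemize}
In cases (A) and (B), set $r_{k+1}=r_k-x_k$ and go to Step $k+1$.
\end{itemize}

At every step, $K_k$ is losing and $K_k\cup\{k,\ldots,n\}$ is winning. So the algorithm stops by Step $n$. The sequence of cases does not depend on the amounts chosen. Let $F^a\subseteq\Delta(N)$ be the set of all vectors $x$ that the algorithm can produce.

\section{Farsighted Stable Sets for Weighted Voting}\label{S4}

We use the framework of Ray and Vohra (2015). A coalition may break away, but it does not reorganize the other players.

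\begin{definition}\label{D1}
An effectivity correspondence specifies the states that each non-empty coalition $T$ can enforce from each state $\sigma$, subject to three conditions.
\begin{itemize}
\item[(\textbf{i})] $T$ can enforce some state. If $T$ is winning, it can enforce a state with any given payoff vector in $\Delta(T)$.
\item[(\textbf{ii})] If $T$ enforces $\sigma'$, then $T\in\pi(\sigma')$ and every other block of $\pi(\sigma')$ lies within a block of $\pi(\sigma)$. Blocks of $\pi(\sigma)$ disjoint from $T$ remain, with the same payoffs.
\item[(\textbf{iii})] If $T$ enforces $\sigma'$ and $W(\sigma)\setminus T$ is winning, then $W(\sigma')=W(\sigma)\setminus T$ and $u_i(\sigma')\geq u_i(\sigma)$ for all $i\in W(\sigma')$.
\end{itemize}
\end{definition}

Condition (iii) means that a ruling coalition which is still winning after a departure stays in power, and that its remaining members do not lose. Our results hold for every such correspondence.

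\begin{definition}\label{D2}
A farsighted improving path from $\sigma_0$ to $\sigma_L$ is a sequence of states $\sigma_0,\ldots,\sigma_L$, with $L\geq1$, such that for each $l<L$ some coalition $T_l$ can enforce $\sigma_{l+1}$ from $\sigma_l$ and $u_i(\sigma_L)>u_i(\sigma_l)$ for all $i\in T_l$.
\end{definition}

\begin{definition}\label{D3}
A set $V$ of states is a farsighted stable set if
\begin{itemize}
\item[(\textbf{IS})] no farsighted improving path starts and ends in $V$,
\item[(\textbf{ES})] from every state outside $V$, some farsighted improving path ends in $V$.
\end{itemize}
\end{definition}

For $F\subseteq\Delta(N)$, let $V(F)$ be the set of all states whose payoff vector is in $F$.

\begin{theorem}\label{T1}
Let $(N,\W)$ be a proper complete simple game, for instance a proper weighted majority game, and let $0<a<1/n$. Then $V(F^a)$ is a farsighted stable set.
\end{theorem}

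The proof is an induction over games that need not be proper, so we first restate stability in terms of payoffs alone. For $u,y\in\R^N_+$, let $R(u,y)=\{i\mid u_i\geq y_i\}$. We say that $u$ \emph{resists} $y$ if $R(u,y)\in\W$, and that $u$ resists a set if it resists each of its elements.

\begin{definition}\label{D4}
Let $(N,\W)$ be any simple game. A set $F\subseteq\Delta(N)$ is \emph{firm} if
\begin{itemize}
\item[(\textbf{F1})] $\{i\mid x_i\geq y_i\text{ and }x_i>0\}\in\W$ for all $x,y\in F$,
\item[(\textbf{F2})] every $u\in\R^N_+$ with $u(N)\leq1$ that resists $F$ belongs to $F$.
\end{itemize}
\end{definition}

A firm set is non-empty, by (F2) applied to $u=0$. Rescaling (F2) gives, for every $\lambda\geq0$,
\begin{equation}\label{E1}
u\text{ resists }\lambda F\ \Longrightarrow\ u(N)\geq\lambda,\text{ with equality only if }u\in\lambda F.
\end{equation}

The first lemma follows the description of farsighted dominance in simple games given by Ray and Vohra (2015, 2019).

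\begin{lemma}\label{L1}
If $F$ is firm in a proper simple game, then $V(F)$ is a farsighted stable set.
\end{lemma}

\begin{proof}
(IS) Suppose that $\sigma_0,\ldots,\sigma_L$ is a farsighted improving path with $x=u(\sigma_0)\in F$ and $y=u(\sigma_L)\in F$. By (F1), $S=\{i\mid x_i\geq y_i,\ x_i>0\}$ is winning. We claim that, for all $l$, we have $S\subseteq W(\sigma_l)$ and $u_i(\sigma_l)\geq x_i$ for $i\in S$. This holds for $l=0$. If it holds for $l<L$, no member of $S$ gains from reaching $\sigma_L$, so $T_l\cap S=\emptyset$. Definition \ref{D1}(iii) then gives the claim for $l+1$. In particular $T_{L-1}$ is disjoint from $S$, and so is losing. Its members receive zero in $\sigma_L$ and cannot have gained, a contradiction.

(ES) Let $u=u(\sigma)\notin F$. By (F2), there is $y\in F$ such that $R(u,y)$ is losing. We first reach a zero state through moves by players whose current payoff is below their payoff in $y$. If $\sigma$ is a zero state, no move is needed. Otherwise $W(\sigma)\cap R(u,y)$ is losing, so we can choose a minimal $T\subseteq W(\sigma)\setminus R(u,y)$ such that $W(\sigma)\setminus T$ is losing. If $T$ is losing, its departure yields a zero state. If $T$ is winning, it has at least two members. By minimality and properness, all its proper subsets are losing. Let $T$ form and give the whole budget to one member $j$. Then let $T\setminus\{j\}$, whose members have payoffs $0<y_i$, depart. Again we reach a zero state.

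By (F1) with $x=y$, the coalition $\{i\mid y_i>0\}$ is winning. It now forms and divides the budget according to $y$. This completes a farsighted improving path to $V(F)$.
\end{proof}

The next three lemmas produce firm sets.

\begin{lemma}\label{L2}
Let $\emptyset\neq D\subseteq N$, and suppose that a coalition wins if and only if it meets $D$. Then $\Delta(D)$ is firm.
\end{lemma}

\begin{proof}
For $x,y\in\Delta(D)$, we cannot have $y_i>x_i$ for all $i$ with $x_i>0$. This gives (F1). If $u(N)\leq1$ and $u\notin\Delta(D)$, then $u(D)<1$. Some $y\in\Delta(D)$ exceeds $u$ on all of $D$, which gives (F2).
\end{proof}

Let $N_1,\ldots,N_m$ partition $N$. Let $\W_h$ be a simple game on $N_h$ for each $h$, and let $\W_0$ be a simple game on $\{1,\ldots,m\}$. In their compound, $S$ wins if $\{h\mid S\cap N_h\in\W_h\}\in\W_0$. The following construction adapts Shapley's (1964) composition of von Neumann--Morgenstern solutions.

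\begin{lemma}\label{L3}
If $F_h$ is firm for $\W_h$, $h=0,\ldots,m$, then
\[
F=\{(z_1x^1,\ldots,z_mx^m)\mid z\in F_0,\ x^h\in F_h\text{ for }h=1,\ldots,m\}
\]
is firm for the compound.
\end{lemma}

\begin{proof}
(F1) Take $x=(z_hx^h)_h$ and $y=(z'_hy^h)_h$ in $F$. The set $H=\{h\mid z_h\geq z'_h,\ z_h>0\}$ is in $\W_0$. For $h\in H$, the set $\{i\in N_h\mid x^h_i\geq y^h_i,\ x^h_i>0\}$ is in $\W_h$, and its members satisfy $x_i\geq y_i$ and $x_i>0$.

(F2) Let $u$ resist $F$, with $u(N)\leq1$. The set of $\lambda\geq0$ such that $u_{N_h}$ resists $\lambda F_h$ in $\W_h$ contains zero, is closed, and is bounded by $u(N_h)$ in view of \eqref{E1}. Let $\ell_h$ be its maximum. Take any $z\in F_0$. For each $h$ with $z_h>\ell_h$, choose $x^h\in F_h$ such that $u_{N_h}$ does not resist $z_hx^h$. Choose the other $x^h$ arbitrarily. Since $u$ resists $(z_hx^h)_h$, we must have $\{h\mid\ell_h\geq z_h\}\in\W_0$. Thus $\ell$ resists $F_0$. As $\sum_h\ell_h\leq u(N)\leq1$, it follows that $\ell\in F_0$ and that $\ell_h=u(N_h)$ for all $h$. By \eqref{E1}, $u_{N_h}\in\ell_hF_h$ for all $h$. Hence $u\in F$.
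\end{proof}

The main step allows winning coalitions that cut across the two components.

\begin{lemma}\label{L4}
Let $B$ and $K$ partition $N$, with $K$ non-empty and losing. Let $\W_B=\{S\subseteq B\mid S\cup K\in\W\}$, and let $\W_K$ be a simple game on $K$. Suppose that, for all $S\subseteq B$ and $T\subseteq K$,
\begin{itemize}
\item[(\textbf{i})] if $S\in\W_B$ and $T\in\W_K$, then $S\cup T\in\W$,
\item[(\textbf{ii})] if $S\cup T\in\W$ and $T\notin\W_K$, then $S\setminus\{j\}\in\W_B$ for every $j\in B$.
\end{itemize}
If $F_B$ and $F_K$ are firm for $\W_B$ and $\W_K$, and $0<a<1/(|B|+1)$, then $F=(1-a)F_B\times aF_K$ is firm for $\W$.
\end{lemma}

\begin{proof}
(F1) follows from (i). For (F2), let $u$ resist $F$, with $u(N)\leq1$. By the definition of $\W_B$, the vector $u_B$ resists $(1-a)F_B$ in $\W_B$. So $u(B)\geq1-a$ by \eqref{E1}. If $u_K$ also resists $aF_K$ in $\W_K$, then $u(K)\geq a$. Both inequalities are then equalities, and \eqref{E1} gives $u\in F$.

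Suppose instead that $T=R(u_K,y_K)\notin\W_K$ for some $y_K\in aF_K$. Let $j$ be a best-paid member of $B$. Then $u_j\geq(1-a)/|B|>a$. Let $u'$ be obtained from $u_B$ by setting coordinate $j$ to zero. Its total is less than $1-a$. By \eqref{E1}, there is $y_B\in(1-a)F_B$ with $R(u',y_B)\notin\W_B$. Put $S=R(u_B,y_B)$. Since $S\setminus\{j\}\subseteq R(u',y_B)$, we have $S\setminus\{j\}\notin\W_B$. By (ii), $S\cup T$ is losing. So $u$ does not resist $(y_B,y_K)\in F$, a contradiction.
\end{proof}

Call player $k$ dominant if she is at least as desirable as every other player. If $k$ is dominant and $\{k\}$ is losing, then (i) and (ii) hold with $K=\{k\}$ and $\W_K=\{K\}$. Indeed, (i) is immediate, and (ii) says that $S\in\W$ implies $(S\setminus\{j\})\cup\{k\}\in\W$ for $S\subseteq B$.

\begin{proof}[Proof of Theorem \ref{T1}]
For each step $k$ of the algorithm, let
\[
\W^k=\{S\subseteq\{k,\ldots,n\}\mid K_k\cup S\in\W\}.
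\]
This is a simple game in which $k$ is dominant. Let $G^k$ be the set of vectors $(x_k,\ldots,x_n)$ produced from Step $k$ onwards with a remaining budget of one. We show by backward induction that $G^k$ is firm for $\W^k$.

In case (C), a coalition wins in $\W^k$ if and only if it contains $k$, and $G^k=\Delta(\{k\})$. Lemma \ref{L2} applies.

In case (B), $S$ wins in $\W^k$ if and only if $k\in S$ or $S\setminus\{k\}\in\W^{k+1}$. Moreover, $G^k=\{(t,(1-t)x)\mid 0\leq t\leq1,\ x\in G^{k+1}\}$. Lemma \ref{L3} applies, with the firm sets of the outer game and of the one-player component given by Lemma \ref{L2}.

In case (A), $\{k\}$ is losing in $\W^k$ and $G^k=\{a\}\times(1-a)G^{k+1}$. Lemma \ref{L4} applies with $K=\{k\}$ and $\W_B=\W^{k+1}$, since $a<1/n\leq1/(|B|+1)$.

Hence $F^a=G^1$ is firm, and Lemma \ref{L1} completes the proof.
\end{proof}

\begin{example}\label{Ex1}
Consider the game $[6;3,3,1,1,1,1]$. Its minimal veto coalitions consist of both large players, or of one large and two small players. None is non-elitist, since replacing a large member by a small outsider destroys the veto. The algorithm goes through cases (A), (B), (A), (A), (B), (C). With $a=1/10$, the set $F^a$ is the triangle with the following vertices.
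\begin{center}
\begin{tabular}{lcccccc}
\hline
Player & 1 & 2 & 3 & 4 & 5 & 6\\
\hline
$x$ & 0.1 & 0.9 & 0 & 0 & 0 & 0\\
$x'$ & 0.1 & 0 & 0.09 & 0.081 & 0.729 & 0\\
$x''$ & 0.1 & 0 & 0.09 & 0.081 & 0 & 0.729\\
\hline
\end{tabular}
\end{center}
\end{example}

Suppose first that $\{1,2\}$ rules with shares $0.4$ and $0.6$, so that player 1 is overpaid. Player 2 leaves and a zero state results. The two players then agree on $x$. Suppose next that $\{2,3,4,5\}$ rules with shares $0.94$, $0.02$, $0.02$ and $0.02$, so that player 1 is underpaid. No point of $F^a$ attracts player 2. But her large share makes the others cheap to attract. Player 3 leaves, and $\{1,3,4,5\}$ then forms with payoffs $x'$.

The paths built in the proof of Lemma \ref{L1} are short, and restricting the length of paths cannot harm (IS).

\begin{corollary}\label{C1}
The set $V(F^a)$ remains a farsighted stable set when only paths with at most three moves are allowed.
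\end{corollary}

\begin{remark}
Let $B\neq N$ be a non-elitist minimal veto coalition. Then $\W_B$ consists of all non-empty subsets of $B$, and Lemma \ref{L4} applies with $\W_K=\{K\}$ and with $F_K$ a single strictly positive vector. This gives a discriminatory set of the kind found by Ray and Vohra (2015).
\end{remark}

\section{Three Extensions}\label{S5}

\subsection{Multicameral Systems}

Members of different chambers are usually not comparable in desirability, so a multicameral legislature need not be complete. It is, however, a compound of complete games. The proof of Theorem \ref{T1} gives a firm set for every complete game, proper or not. Lemmas \ref{L3} and \ref{L1} therefore yield the following result.

\begin{theorem}\label{T2}
Every proper simple game obtained from complete games by repeated compounding has a farsighted stable set.
\end{theorem}

\subsection{A Dominant Player}

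Lemma \ref{L4} does not require the players other than the dominant one to be ordered. Together with Lemma \ref{L1}, it gives the next result.

\begin{theorem}\label{T3}
Let $k$ be a dominant player in a proper simple game $(N,\W)$. If the game $\{S\subseteq N\setminus\{k\}\mid S\cup\{k\}\in\W\}$ has a firm set, then $(N,\W)$ has a farsighted stable set.
\end{theorem}

\begin{example}[Taylor and Zwicker, 1999]
In the United States federal system, a coalition wins if it contains two thirds of both chambers, or if it contains the President and a majority of both chambers, with the Vice President breaking ties in the Senate. The President is dominant. Given her support, a coalition needs 218 of the 435 representatives and 51 of the 101 voters in the Senate. This is a compound of complete games, so Theorem \ref{T3} applies.
\end{example}

\subsection{Matroid Games}

In a matroid game, the winning coalitions are the spanning sets of a matroid of positive rank. For instance, the players own the links of a network, and a coalition wins if its links connect all nodes.

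\begin{theorem}\label{T4}
Every proper matroid game has a farsighted stable set.
\end{theorem}

\begin{proof}
We show by induction on the rank $r$ that every matroid game has a firm set. For $r=1$, apply Lemma \ref{L2} to the set of non-loops. For $r\geq2$, let $K$ be a maximal non-spanning set, let $B=N\setminus K$, and let $\W_K$ consist of the subsets of $K$ of rank $r-1$. The game $\W_K$ has a firm set by induction. The game $\W_B$ consists of all non-empty subsets of $B$, and has one by Lemma \ref{L2}. Condition (i) of Lemma \ref{L4} holds because no element of $B$ is spanned by $K$. If $T\subseteq K$ has rank at most $r-2$ and $S\cup T$ spans, then $|S|\geq2$. This gives (ii). Lemmas \ref{L4} and \ref{L1} conclude the proof.
\end{proof}

\section{Majority Rule without Transfers}\label{S6}

In a Euclidean majority game, the states are the policies $x\in\R^d$. Voter $i$ has an ideal point $p_i\in\R^d$ and payoff $-|x-p_i|$. Any strict majority can replace the current policy by any other, and no other coalition can move. Policy $x$ \emph{beats} $y$ if a strict majority strictly prefers $x$ to $y$.

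The first coalition on a farsighted improving path is a majority that prefers the final policy to the initial one, and it could move there at once. So there is such a path from $y$ to $x$ if and only if $x$ beats $y$. Farsighted stable sets are therefore exactly the von Neumann--Morgenstern stable sets.

\begin{theorem}\label{T5}
For every sufficiently large $n$, there is a non-empty open set of profiles $(p_1,\ldots,p_n)\in(\R^2)^n$ at which the Euclidean majority game has no stable set. Games without a stable set exist in every dimension $d\geq2$.
\end{theorem}

It is not enough to exclude finite sets. If one voter is the median for a whole range of directions, then a suitable circular arc around her ideal point is internally stable. We deal with such sets by passing to a continuum of voters. We construct a distribution for which internally stable sets have at most 55 points, while any 55 policies are beaten by one common policy. Stable sets of nearby finite electorates would converge to a set that contradicts these two properties. The proof is in Appendix \ref{AP1}.

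\section{Conclusion}\label{S7}

Every proper weighted majority game has a farsighted stable set. Such a set is found in a single pass through the players, and it is reached from any other state in at most three moves. Existence extends to complete, multicameral and matroid games. With Euclidean preferences and no transfers, by contrast, a stable set may fail to exist even under equal weights, and the failure is robust to small changes in the ideal points. Two questions remain open here: whether every proper simple game has a farsighted stable set, and how few voters suffice for Theorem \ref{T5}.

\appendix

\section{Proof of Theorem \ref{T5}}\label{AP1}

Let $h$ be a continuous function on the unit circle that is odd, meaning $h(-e)=-h(e)$. It will give the median of the electorate in each direction. For distinct $x,y\in\R^2$, put $e(x,y)=(x-y)/|x-y|$ and
\[
g_h(x,y)=h(e(x,y))-\frac{x+y}{2}\cdot e(x,y).
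\]
Then $g_h(y,x)=-g_h(x,y)$. Call a set \emph{tied} if $g_h$ vanishes on all its pairs of distinct points. Let $K=55$.

\medskip\noindent\textbf{Step 1.} \emph{There is an odd continuous $h_0$, with $|h_0|\leq2$, that has the following property. For all $x_1,\ldots,x_K$ of norm at most $9$, there is $u\notin\{x_1,\ldots,x_K\}$ with $|u|\leq1$ and $h_0(e(u,x_k))=2$ for all $k$.}

We adapt the random tournament argument of Erd\H{o}s (1963). Let $\gamma=1/(3200K)$ and $\rho=(8K)^{-1/2}$. Divide the circle into $2m$ arcs of length $\pi/m$. Independently for each pair of opposite arcs, declare one of the two positive by tossing a fair coin. On a positive arc, let $h_0=2$ at distance at least $\gamma\pi/m$ from the ends, and let $h_0$ fall linearly to zero at the ends. Extend $h_0$ by oddness. Call a direction \emph{central} if it is at distance at least $2\gamma\pi/m$ from the ends of its arc.

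Fix $x_1,\ldots,x_K$ of norm at most $9$. Before tossing the coins, we choose $M=\lfloor m/(200K^2)\rfloor$ points $u$ in the unit disc, one after another, so that each satisfies four conditions.
\begin{itemize}
\item[(\textbf{i})] $|u-x_k|\geq\rho$ for all $k$.
\item[(\textbf{ii})] All the directions $e(u,x_k)$ are central.
\item[(\textbf{iii})] No two of these directions lie in opposite arcs.
\item[(\textbf{iv})] None of them lies in a pair of opposite arcs used by an earlier point.
\end{itemize}
To see that this is possible, note that $|u-x_k|\leq10$. So the points $u$ for which $e(u,x_k)$ lies in a given set of length $\alpha$ cover an area of at most $50\alpha$. Condition (i) excludes an area of at most $K\pi\rho^2=\pi/8$. The non-central directions have total length $8\pi\gamma$, so (ii) excludes at most $400K\pi\gamma=\pi/8$. If $e(u,x_k)$ and $e(u,x_l)$ lie in opposite arcs, then $x_l-x_k$ is a positive combination of $e(u,x_k)$ and $-e(u,x_l)$. Hence $e(u,x_k)$ is within $\pi/m$ of the direction of $x_l-x_k$, and (iii) excludes at most $100K^2\pi/m$. When $t$ points have been chosen, (iv) excludes at most $100K^2t\pi/m$. For $t<M$, the total is at most $3\pi/4$, which is less than the area of the disc.

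Say that a chosen point succeeds if all its $K$ directions lie in positive arcs. By (iii), this has probability at least $2^{-K}$. By (iv), these events are independent. The probability that no chosen point succeeds is thus at most $(1-2^{-K})^M$.

Take a set of $O(m^2)$ points in the disc of radius $9$ that comes within $\rho\gamma/m$ of every point of that disc. It has $O(m^{2K})$ ordered $K$-tuples, while $(1-2^{-K})^M$ decreases exponentially in $m$. For large $m$, some outcome of the coins therefore gives a successful point for each of these tuples. Fix such an outcome. By (i), moving $x_k$ by at most $\rho\gamma/m$ keeps it distinct from $u$ and turns $e(u,x_k)$ by at most $\arcsin(\gamma/m)\leq\gamma\pi/m$. By (ii), $h_0$ still equals $2$ in the new direction. This proves Step 1.

\medskip\noindent\textbf{Step 2.} \emph{If $h$ is odd and continuous with $\max|h-h_0|<1$, then for every set $X\subset\R^2$ of at most $K$ points there is $u\notin X$ with $g_h(u,x)>0$ for all $x\in X$.}

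Apply Step 1 to a $K$-tuple that includes all points of $X$ of norm at most $9$. For $x\in X$ and $e=e(u,x)$,
\[
g_h(u,x)=h(e)-u\cdot e+\frac{|u-x|}{2}.
\]
If $|x|\leq9$, this is positive because $h(e)>1\geq u\cdot e$. If $|x|>9$, it is positive because $h(e)>-3$ and $|u-x|>8$.

\medskip\noindent\textbf{Step 3.} \emph{There is a smooth odd $h$ with $\max|h-h_0|<1$ for which every tied set has at most $K$ points.}

Choose a smooth odd $h_1$ with $\max|h_1-h_0|<1/2$. Let $\mathcal{P}$ be the space of homogeneous polynomials of degree $15$ in two variables. These are odd functions. Let $\Omega\subset\R^{12}$ be the open set of $6$-tuples of distinct points whose $15$ connecting segments are pairwise non-parallel. Consider the smooth map
\[
\Phi:\Omega\times\mathcal{P}\to\R^{15},\qquad
\Phi(x_1,\ldots,x_6,P)=\big(g_{h_1+P}(x_k,x_l)\big)_{k<l}.
\]
Given $15$ pairwise non-parallel unit vectors, a suitable product of $15$ linear forms vanishes at any prescribed $14$ of them and not at the last. So the derivative of $\Phi$ with respect to $P$ is onto. Hence $\Phi^{-1}(0)$ is a smooth manifold of dimension $\dim\mathcal{P}-3$, and its projection on $\mathcal{P}$ has measure zero. Choose $P$ outside this projection with $|P|<1/2$ on the circle, and put $h=h_1+P$. No tuple in $\Omega$ is tied.

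Let $C$ be a tied set. It has no three collinear points: if $x,y,z$ lay on a line with direction $e$, then $(x+y)\cdot e=2h(e)=(x+z)\cdot e$, so $y=z$. Let $A\subseteq C$ be maximal among the subsets whose segments are pairwise non-parallel. Then $|A|\leq5$. For $x\in C\setminus A$, the set $A\cup\{x\}$ has two parallel segments, exactly one of which contains $x$. So $x$ lies on a line through a point of $A$ that is parallel to a segment of $A$. There are at most $5\cdot10$ such lines, and each contains at most one point of $C\setminus A$. Thus $|C|\leq55$.

\medskip\noindent\textbf{Step 4.} \emph{The electorate.}

Fix $h$ from Step 3 and write $e_\theta=(\cos\theta,\sin\theta)$. For $r>\max|h|$, let
\[
\varphi(\theta)=\theta-\arccos\big(h(e_\theta)/r\big),\qquad p(\theta)=r\,e_{\varphi(\theta)}.
\]
Take $r$ so large that $\varphi'>0$ everywhere. Let $\mu$ be the distribution of $p(\theta)$ when $\theta$ is uniform on $[0,2\pi)$. It gives positive mass to every arc of the circle of radius $r$. Since $h$ is odd, $\varphi(\theta+\pi)=\theta+\arccos(h(e_\theta)/r)$. The half-plane $\{p\mid p\cdot e_\theta>h(e_\theta)\}$ therefore cuts out the arc between the angles $\varphi(\theta)$ and $\varphi(\theta+\pi)$, which has mass $1/2$.

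A voter at $p$ strictly prefers $x$ to $y$ if and only if $p\cdot e(x,y)>\frac{x+y}{2}\cdot e(x,y)$. So, if $g_h(x,y)>0$, the voters who strictly prefer $x$ have $\mu$-mass greater than $1/2$.

\medskip\noindent\textbf{Step 5.} \emph{There are $n_0$ and $\delta>0$ such that there is no stable set when $n\geq n_0$ and $|p_i-p(2\pi i/n)|<\delta$ for all $i$.}

In any dimension, a stable set $V$ is non-empty and lies in the convex hull of the ideal points. Indeed, if $x\in V$ were outside the hull, all voters would strictly prefer its projection $\bar{x}$ on the hull. By (IS), $\bar{x}\notin V$. By (ES), some $y\in V$ would beat $\bar{x}$, and hence $x$, contrary to (IS).

Suppose that the claim is false. Then there is a sequence of profiles, indexed by $\nu$, with uniformly bounded ideal points, with empirical distributions converging weakly to $\mu$, and with stable sets $V_\nu$. Along a subsequence, the closures of the $V_\nu$ converge in the Hausdorff metric to a non-empty compact set $V$. We use the following fact:
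\begin{equation}\label{E2}
x_\nu\to x,\ \ y_\nu\to y,\ \ g_h(x,y)>0\ \Longrightarrow\ x_\nu\text{ beats }y_\nu\text{ for large }\nu.
\end{equation}
To prove it, note that by Step 4 the open set $O=\{p\mid |p-y|-|p-x|>\varepsilon\}$ has $\mu(O)>1/2$ for some $\varepsilon>0$. For large $\nu$, it contains a strict majority of the ideal points, and all those voters strictly prefer $x_\nu$ to $y_\nu$.

By \eqref{E2} and (IS), $V$ is tied. By Step 3, it has at most $K$ points. By Step 2, there is $u\notin V$ with $g_h(u,x)>0$ for all $x\in V$. For large $\nu$, the policy $u$ beats every point of $V_\nu$. Otherwise, points of $V_\nu$ that $u$ does not beat would converge along a subsequence to a point of $V$, contrary to \eqref{E2}. Since the majority relation is asymmetric, $u$ is not in $V_\nu$ and no point of $V_\nu$ beats $u$. This contradicts (ES).

\medskip\noindent\textbf{End.} Step 5 proves the first statement of the theorem. For $d>2$, place the same ideal points in a plane of $\R^d$. A stable set would lie in their convex hull, and so would be a stable set of the planar game. \hfill$\qedsymbol$

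\section*{References}

\begin{description}
\item[B\'eal, S., J. Durieu, and P. Solal (2008),] ``Farsighted coalitional stability in TU-games'', \textit{Mathematical Social Sciences} 56, 303--313.

\item[Chwe, M.S.-Y. (1994),] ``Farsighted coalitional stability'', \textit{Journal of Economic Theory} 63, 299--325.

\item[Dutta, B., and H. Vartiainen (2020),] ``Coalition formation and history dependence'', \textit{Theoretical Economics} 15, 159--197.

\item[Dutta, B., and R. Vohra (2017),] ``Rational expectations and farsighted stability'', \textit{Theoretical Economics} 12, 1191--1227.

\item[Erd\H{o}s, P. (1963),] ``On a problem in graph theory'', \textit{Mathematical Gazette} 47, 220--223.

\item[Harsanyi, J.C. (1974),] ``An equilibrium-point interpretation of stable sets and a proposed alternative definition'', \textit{Management Science} 20, 1472--1495.

\item[Isbell, J.R. (1958),] ``A class of simple games'', \textit{Duke Mathematical Journal} 25, 423--439.

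\item[Lucas, W.F. (1968),] ``A game with no solution'', \textit{Bulletin of the American Mathematical Society} 74, 237--239.

\item[McKelvey, R.D., P.C. Ordeshook, and M.D. Winer (1978),] ``The competitive solution for $N$-person games without transferable utility, with an application to committee games'', \textit{American Political Science Review} 72, 599--615.

\item[Plott, C.R. (1967),] ``A notion of equilibrium and its possibility under majority rule'', \textit{American Economic Review} 57, 787--806.

\item[Ray, D., and R. Vohra (2015),] ``The farsighted stable set'', \textit{Econometrica} 83, 977--1011.

\item[Ray, D., and R. Vohra (2019),] ``Maximality in the farsighted stable set'', \textit{Econometrica} 87, 1763--1779.

\item[Shapley, L.S. (1962),] ``Simple games: an outline of the descriptive theory'', \textit{Behavioral Science} 7, 59--66.

\item[Shapley, L.S. (1964),] ``Solutions of compound simple games'', in \textit{Advances in Game Theory}, Annals of Mathematics Studies 52, Princeton University Press, 267--305.

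\item[Taylor, A.D., and W.S. Zwicker (1999),] \textit{Simple Games: Desirability Relations, Trading, Pseudoweightings}, Princeton University Press.

\item[von Neumann, J., and O. Morgenstern (1944),] \textit{Theory of Games and Economic Behavior}, Princeton University Press.
\end{description}

\end{document}
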